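\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\Sig}{\mathbf\Sigma}
\newcommand{\tS}{\widetilde{\mathbf\Sigma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
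\newcommand{\eps}{\epsilon}
\renewcommand{\hat}{\widehat}

\title{Entangled Mean Estimation in Every Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mean estimation from $N$ independent Gaussian samples in $\R^D$ that share a mean and have unknown covariances, an unknown $m$ of which are bounded by the identity. Diakonikolas, Kane, Liu and Pittas determined the optimal Euclidean error up to polylogarithmic factors when $m\ge D\,\mathrm{polylog}\,N$.

We solve the problem in every norm and every dimension. Whenever $m\gtrsim\log N$, the optimal error is the error of an average of $m$ standard Gaussians plus the error of the one-dimensional problem in the worst direction. We attain the first term up to an absolute constant, and logarithms enter only through the one-dimensional rate. When $m\ge D\,\mathrm{polylog}\,N$, such a bound is attained by a single nearly linear time algorithm that is not told the norm. We show that, in general, no estimator can do this when $D$ is much larger than $m$. Finally, for arbitrary covariances we give a parameter-free estimator that competes with the best weighted average of the samples, up to the one-dimensional term and polylogarithmic factors.
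\end{abstract}

\section{Introduction}

Data pooled from many sources rarely have a common noise level. A basic model for this is \emph{entangled mean estimation}, in which every sample has its own Gaussian distribution and only the mean is shared. Each covariance is seen through a single sample, so the classical inverse-variance weights cannot be learned.

\smallskip\noindent{\bf Prior Work}
The one-dimensional problem was studied in \cite{CDKL14,PJL22,DLLZ23}. Liang and Yuan \cite{LY20} proposed the benchmark in which $m$ of the $N$ variances are at most one. Compton and Valiant \cite{CV24} showed that for $m\ge C\log N$ one can achieve error $\log^{O(1)}(N)f(m,N)$, where
\[
f(m,N)=\max\big\{(N/m^4)^{1/2},\ (N/m^4)^{1/6}\big\}\ \ge\ m^{-1/2}.
\]
The two-point argument of \cite{LY20} shows that error $\Omega(f(m,N))$ is necessary for $\log N\lesssim m\le N^{1-\Omega(1)}$. The multivariate model is as follows.

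\begin{definition}[Subset-of-Signals Model \cite{DKLP25}]\label{def:model}
The learner observes independent $x_i\sim\cN(\mu,\Sig_i)$ in $\R^D$, for $i\in[N]$. The mean and the positive semidefinite matrices $\Sig_i$ are unknown. At least $m$ indices, called \emph{signals}, satisfy $\Sig_i\preceq\bI$.
\end{definition}

Diakonikolas, Kane, Liu and Pittas \cite{DKLP25}, who write $m=\alpha N$, gave a polynomial time algorithm with
\[
\|\hat\mu-\mu\|_2\le\log^{O(1)}(N)\big(\sqrt{D/m}+f(m,N)\big)
\]
with probability $0.99$. They assume $m\ge D\log^C(D/\alpha)$. For large $N$ this is equivalent to $m\ge D\log^CN$, up to the value of $C$.

\smallskip\noindent{\bf Beyond the Euclidean Norm}
A Euclidean bound is wasteful if one wants entrywise accuracy, or if $\mu$ is sparse, or if $\mu$ is a matrix to be estimated in operator norm. Any norm can be written as $\|x\|=\max_{v\in T}\ip vx$ with $T$ compact, convex and symmetric. We allow nonzero seminorms too. Put
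\[
W=\E\|g\|\quad\text{for }g\sim\cN(0,\bI),\qquad b=\max_{v\in T}\|v\|_2 .
\]
If the signals were revealed, the optimal error would be of order $W/\sqrt m$. When they are hidden, one could run the one-dimensional estimator along a net of $T$. The union bound then \emph{multiplies} $f$ by a power of the entropy of the net. This suggests the following question.
\begin{center}
\emph{In an arbitrary norm, do the Gaussian error and the one-dimensional error simply add?\\ Can one efficient algorithm be optimal in all norms?}
\end{center}

\subsection{Main Results}

Throughout, $C$ and $c$ are large and small absolute constants, and $N$ exceeds an absolute constant. Let $\cR(m,N,\delta)$ be the infimum of the $r$ for which some estimator has $\Pr[\|\hat\mu-\mu\|>r]\le\delta$ on every instance of Definition~\ref{def:model}. Let $\cR_1$ be the same quantity for the absolute value on $\R$.

\begin{theorem}[Every Norm, Every Dimension]\label{thm:main}
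Let $m\ge C\log N$. For every $D$ and every norm on $\R^D$ there is an estimator that, with probability at least $1-1/N$, satisfies
\begin{equation}\label{eq:main}
\|\hat\mu-\mu\|\le C\,\frac{W}{\sqrt m}+\log^{O(1)}(N)\;b\,f(m,N).
\end{equation}
More precisely, let $\delta\le1/4$, $m\ge C\log(N/\delta)$ and $W_\delta=W+b\sqrt{\log(1/\delta)}$. Then
\begin{equation}\label{eq:sandwich}
\frac{W_\delta}{\sqrt m}+b\,\cR_1(m,N,\delta)\ \lesssim\ \cR(m,N,\delta)\ \lesssim\ \frac{W_\delta}{\sqrt m}+b\max_{1\le t\le\log_2N}\frac1t\,\cR_1\Big(\frac m4,\Big\lfloor\frac N2\Big\rfloor,\frac{c\delta}{t^2}\Big).
\end{equation}
\end{theorem}

Neither the constants nor the hypothesis involve $D$. Here are four examples, all with $b=1$.
\begin{center}
\begin{tabular}{l|cccc}
norm&$\ell_2$&$\ell_\infty$&operator norm, $d\times d$&$\ell_2$ norm of the $s$ largest entries\\\hline
order of $W$&$\sqrt D$&$\sqrt{\log 2D}$&$\sqrt d$&$\sqrt{s\log(eD/s)}$
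\end{tabular}
\end{center}
The first example includes the range $m<D$ left open in \cite{DKLP25}. The last one, followed by projection onto sparse vectors, estimates an $s$-sparse mean to Euclidean error $O(\sqrt{s\log(eD/s)/m})+\log^{O(1)}(N)f(m,N)$.

Under the hypothesis of \cite{DKLP25}, the bound is attained quickly and without knowing the norm. We count real arithmetic operations.

\begin{theorem}[One Nearly Linear Time Algorithm]\label{thm:fast}
There is an algorithm that receives only the samples and $m$, runs in time $ND\log^{O(1)}(ND)$, and has the following guarantees.
\begin{enumerate}[label=(\alph*),nosep]
\item If $m\ge D\log^CN$, then for every norm, \eqref{eq:main} holds with probability at least $1-1/N$.
\item If $m\ge\log^C(ND)$, then $\|\hat\mu-\mu\|_2\le\log^{O(1)}(ND)(\sqrt{D/m}+f(m,N))$ with probability at least $1-1/N$.
\end{enumerate}
\end{theorem}

Part (a) contains the main theorem of \cite{DKLP25}. It extends that theorem to all norms, removes the logarithms from the dimension term, and makes the running time nearly linear. Its hypothesis cannot be substantially weakened.

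\begin{proposition}[The Norm Is Needed When $D\gg m$]\label{prop:obl}
Let $C\le m\le\min(D,N/6)$. For every estimator there are an instance and an orthogonal projector $\mathbf\Pi$ of rank at most $18m$ such that $\|\mathbf\Pi(\hat\mu-\mu)\|_2\ge c\sqrt{D/m}$ with probability at least $1/5$.
\end{proposition}

For $m\ge N^{1/4}$, Theorem~\ref{thm:main} achieves error $\log^{O(1)}N$ in the seminorm $\|\mathbf\Pi\,\cdot\|_2$. So not knowing the norm costs a factor of $\sqrt{D/m}$, up to logarithms.

Our last result drops Definition~\ref{def:model}'s assumption on the covariances. For $S\subseteq[N]$ let $\sigma_S^2=\max_{v\in T}\frac1{|S|}\sum_{i\in S}v^\top\Sig_iv$.

\begin{theorem}[Arbitrary Covariances]\label{thm:adapt}
For every norm there is an estimator that receives only the samples and, for all $\mu,\Sig_1,\dots,\Sig_N$, satisfies with probability at least $1-1/N$
\[
\|\hat\mu-\mu\|\le\log^{O(1)}(N)\Big(\inf_{a_1+\dots+a_N=1}\E\Big\|\sum_ia_ix_i-\mu\Big\|+\min_{|S|\ge C\log N}\sigma_S\,f(|S|,N)\Big).
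\]
\end{theorem}

For example, suppose $m\ge C\log N$ covariances are bounded by an unknown $\Sig$. Then the Euclidean error is $\sqrt{\tr(\Sig)/m}+\|\Sig\|_2^{1/2}f(m,N)$ up to powers of $\log N$, however large $D$ is.

The estimators of Theorems~\ref{thm:main} and~\ref{thm:adapt} use exhaustive search and are not efficient. We do not know whether the logarithms on the first term of Theorem~\ref{thm:adapt} are needed. Like \cite{CV24,DKLP25}, we do not treat $m\ll\log N$.

\subsection{Brief Overview of Techniques}

As in \cite{DKLP25}, we suppress noisy samples with a Gaussian weight, which we call a filter. Our filter acts on only $O(\log N)$ directions. Suppose we want to estimate $\ip u\mu$ for all $u$ in a finite set. While filtering along some $u$ removes most of the remaining weight, we do so. Once no such $u$ exists, the weighted sample is concentrated along every $u$, so weighted medians are accurate with sub-Gaussian tails. The one-dimensional estimator only has to center the few filtered directions. This is why its error is added to the Gaussian term.

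We pass from a norm to a finite set of directions by a tournament among the means of tightly clustered subsets of the data. There can be too many such clusters for a union bound that relies on $m$ samples. The key observation is that many clusters can exist only if \emph{every} filter retains much more than $m$ weight. The medians are then more reliable by the amount needed.

For Theorem~\ref{thm:fast} we replace the search over directions by a spectral step. The final average is then Gaussian with covariance $O(\bI/m)$, up to a Euclidean error comparable to the one-dimensional one. This description serves all norms.

\subsection{Related Work}

Gaussian rejection weights, and tournaments decided by the one-dimensional estimator, come from \cite{DKLP25}. Our selection rule is the minimum distance rule of Yatracos \cite{Yat85}. For i.i.d.\ data, mean estimation in general norms was studied in \cite{LM19,DL22}, and Bartl and Mendelson \cite{BM25} sum one-dimensional estimates along a generic chain, as we do. The Schatten potential and the sketched scores of Section~\ref{sec:fast} come from fast robust statistics \cite{JLT20,DKKLT22}. More recently, Han, Shetty and Shkrob \cite{HSS26} attained the one-dimensional rate, up to logarithms, by an empirical Bayes method. Compton and Schramm \cite{CS26} studied the regression analogue of the model.

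\section{The Filtering Estimator and Proof Roadmap}\label{sec:road}

A \emph{$p$-subsample} of an index set keeps each index independently with probability $p$. We write $\|x\|_\bA^2=x^\top\bA x$, and $\bar x_S$ for the average of the samples in $S$.

Let $\Theta\subset\R^D$ be a finite list. Its \emph{test set} $V\subseteq T$ consists of $0$ and, for each pair of distinct $\theta,\theta'\in\Theta$, one $v$ with $|\ip v{\theta-\theta'}|=\|\theta-\theta'\|$. Thus $|V|\le|\Theta|^2$. Given estimates $y_v$ of $\ip v\mu$, the \emph{tournament} returns a $\theta\in\Theta$ minimizing $\max_{v\in V}|\ip v\theta-y_v|$.

The main subroutine takes a pool $P\subseteq[N]$, finite sets $U$ of directions and $\Theta$ of centers, and a number $M\ge1$. It has access to an \emph{oracle} that estimates $\ip u\mu$ from other samples. Set
\[
J=\lceil\log_4N\rceil,\qquad M_j=4^jM,\qquad h_j=2^{j+3},\qquad p_j=2^{-j-1}.
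\]

\begin{algo}[\textsc{FilteredMedians}$(P,U,\Theta,M)$]\label{alg:med}
Start with $P_J=P$ and $\bA_J=0$.
\begin{enumerate}[nosep]
\item For $j=J,\dots,1$, draw a $p_j$-subsample $Y_j$ of $P_j$ and let $P_{j-1}=P_j\setminus Y_j$. For $u\in U$ let
\[
\bA_j^u=\bA_j+uu^\top/h_j^2,\qquad \hat F(u)=\max_{\theta\in\Theta}\frac1{p_j}\sum_{i\in Y_j}\exp\big(-\tfrac12\|x_i-\theta\|^2_{\bA_j^u}\big).
\]
If some $u_j\in U$ has $\hat F(u_j)\le M_{j-1}$, set $\bA_{j-1}=\bA_j^{u_j}$ and continue. Otherwise leave the loop with the current $j$ and $P_{\rm fin}=P_{j-1}$. If the loop is completed, set $j=0$ and $P_{\rm fin}=P_0$.
\item Query the oracle on $u_{j+1},\dots,u_J$, in this order. With answers $y_{j+1},\dots,y_J$, let
$w(x)=\exp\big(-\frac12\sum_{l>j}(\ip{u_l}x-y_l)^2/h_l^2\big)$.
\item For each $u\in U$, return a median $\hat\mu_u$ of $(\ip u{x_i})_{i\in P_{\rm fin}}$ under the weights $w(x_i)$.
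\end{enumerate}
\end{algo}

The estimator of Theorem~\ref{thm:main} uses a cluster size $k\asymp m$ and a target error $\eps$, both fixed in Section~\ref{sec:main}. Let
\[
K=\{u\in T/\eps:\|u\|_2\le1/4\}.
\]
Call a set $S$ of $k$ indices \emph{tight} if $\sum_{i\in S}\ip u{x_i-\bar x_S}^2\le k$ for all $u\in K$.

\begin{algo}[\textsc{EstimateInNorm}]\label{alg:main}\leavevmode
\begin{enumerate}[nosep]
\item Reserve $\lfloor N/2\rfloor$ random indices for the oracle and let $I$ be the rest. Draw a $\frac12$-subsample $Y$ of $I$ and let $P=I\setminus Y$.
\item Let $\Theta$ be the list of means of the tight subsets of $Y$, and let $V$ be its test set.
\item Write each $v\in V$ as a sum of links, as in \eqref{eq:chain}. Estimate $\mu$ along all links by one call to \textsc{FilteredMedians}, and add the estimates to get $y_v$.
\item Return the winner of the tournament.
\end{enumerate}
\end{algo}

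\paragraph{Organization}
Section~\ref{sec:prelim} collects standard facts and Section~\ref{sec:med} analyzes Algorithm~\ref{alg:med}. Sections~\ref{sec:main}, \ref{sec:fast} and~\ref{sec:adapt} prove the three theorems. Proposition~\ref{prop:obl} is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Useful Facts}

We write $z_i=x_i-\mu$. For a matrix, $\|\cdot\|_2$ is the operator norm. The symbols $\lesssim$ and $\asymp$ hide absolute constants. Note that $b\lesssim W\le b\sqrt D$.

We use Bernstein's inequality for scalars, vectors and matrices \cite{Tro15}. A sum of independent centered terms of norm at most $a$ and total variance $v$ has norm $O(\sqrt{v\ell}+a\ell)$ with probability $1-\delta$, where $\ell=\log(2\cdot\text{dimension}/\delta)$. For a sum $X$ of independent $[0,1]$-valued variables we use the form
\begin{equation}\label{eq:chernoff}
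\Pr\big[\,|X-\E X|>\tfrac12\E X+t\,\big]\le2e^{-t/5}.
\end{equation}

\begin{fact}[Gaussian Processes, see \cite{LT91,Tal14}]\label{fact:gauss}
Let $g,g_1,g_2,\dots$ be independent standard Gaussian vectors.
\begin{enumerate}[label=(\alph*),nosep]
\item (Anderson) If $\Sig\preceq\Sig'$, then $\cN(0,\Sig)$ gives each symmetric convex set at least as much mass as $\cN(0,\Sig')$. Translating the set cannot increase its mass.
\item (Concentration) $\|g\|\le W+b\sqrt{2\log(1/\delta)}$ with probability at least $1-\delta$.
\item (Chevet--Gordon) $\E\max_{v\in T}(\sum_{i\le k}\ip v{g_i}^2)^{1/2}\le b\sqrt k+W$.
\item (Sudakov) An $h$-separated subset of $(T,\|\cdot\|_2)$ has size $\exp(O(W^2/h^2))$.
\item (Talagrand) There are maps $\pi_n:T\to T$, $n\ge0$, with $|\pi_nT|\le2^{2^n}$ and $\sum_n2^{n/2}\|v-\pi_nv\|_2\lesssim W$ for all $v\in T$.
\end{enumerate}
\end{fact}

For $\bA\succeq0$, the \emph{mass} retained by a perfectly centered filter is
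\[
F_i(\bA)=\E e^{-\|z_i\|_\bA^2/2},\qquad F_P(\bA)=\sum_{i\in P}F_i(\bA).
\]
Each $F_i$ is smooth and convex, and $F_i(\bA)\ge e^{-\tr(\bA\Sig_i)/2}$ by Jensen's inequality.

\begin{fact}[Gaussian Reweighting]\label{fact:tilt}
Let $\bA=\bB^\top\bB$, $w(x)=\exp(-\frac12\|\bB(x-\mu)-\xi\|_2^2)$ and $\tS_i=\Sig_i^{1/2}(\bI+\Sig_i^{1/2}\bA\Sig_i^{1/2})^{-1}\Sig_i^{1/2}$.
\begin{enumerate}[label=(\alph*),nosep]
\item The law of $x_i$ reweighted by $w$ is $\cN(\mu+\tS_i\bB^\top\xi,\tS_i)$, and $\bB\tS_i\bB^\top\preceq\bI$.
\item $e^{-\|\xi\|_2^2/2}F_i(\bA)\le\E w(x_i)\le F_i(\bA)$.
\item $F_i(\bA+uu^\top/h^2)=F_i(\bA)\,(1+u^\top\tS_iu/h^2)^{-1/2}$.
\item If $\bA\succeq\bI/\rho^2$, then $\tS_i\preceq\rho^2\bI$ and $F_i(\bA)\le\exp(-\tr(\tS_i)/2\rho^2)$.
\end{enumerate}
\end{fact}
\begin{proof}
Completing the square gives the law in (a), the identity (c), and
\[
\E w(x_i)=F_i(\bA)\exp\big(-\tfrac12\xi^\top(\bI-\bB\tS_i\bB^\top)\xi\big).
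\]
Let $\lambda_l$ be the nonzero eigenvalues of $\Sig_i^{1/2}\bA\Sig_i^{1/2}$. Those of $\bB\tS_i\bB^\top$ are $\lambda_l/(1+\lambda_l)$, and $F_i(\bA)=\prod_l(1+\lambda_l)^{-1/2}\le e^{-\tr(\bA\tS_i)/2}$. The remaining claims follow.
\end{proof}

\begin{fact}[Tournament]\label{fact:tour}
If $|y_v-\ip v\mu|\le\zeta$ for all $v\in V$, and some $\theta^*\in\Theta$ has $\|\theta^*-\mu\|\le r$, then the winner $\theta$ has $\|\theta-\mu\|\le3r+2\zeta$.
\end{fact}
\begin{proof}
The objective is at most $r+\zeta$ at $\theta^*$, hence at $\theta$. The test direction of this pair gives $\|\theta-\theta^*\|\le2(r+\zeta)$.
\end{proof}

\subsection{One-Dimensional Mean Estimation}

\begin{theorem}[{\cite[Theorem 1.1, Corollary 1.2, Section 2.2]{CV24}}]\label{thm:cv}
For every constant $a$ there are a constant $C$ and an $n\log^{O(1)}n$ time algorithm with the following property. Given $n$ independent real Gaussians with mean $\mu$, of which $m\ge C\log n$ have variance at most $\sigma^2$, it has error at most $\log^{O(1)}(n)\,\sigma f(m,n)$ with probability at least $1-n^{-a}$. It is given neither $m$ nor $\sigma$.
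\end{theorem}

For $n\le N$ and $t\ge1$ we have $f(m/t,n)\le t^2f(m,N)$. So keeping an inverse polylogarithmic fraction of the signals costs a polylogarithmic factor.

\section{Small Error along Finitely Many Directions}\label{sec:med}

Let $\cF(U)=\{\sum_{j=0}^Ju_ju_j^\top/h_j^2:u_0,\dots,u_J\in U\}$, and note that $\sum_jh_j^{-2}\le1/48$.

\begin{lemma}[Filtered Medians]\label{lem:med}
There is an absolute constant $c_1\in(0,1)$ with the following property. Fix $P,U,\Theta,M$ and $\delta\le1/2$, and assume:
\begin{enumerate}[label=(\roman*),nosep]
\item with probability at least $1-\delta$, a $\frac12$-subsample $P'$ of $P$ has $F_{P'}(\bA)\ge M$ for all $\bA\in\cF(U)$;
\item some $\theta^*\in\Theta$ has $|\ip u{\theta^*-\mu}|\le1$ for all $u\in U$;
\item $\log(|U||\Theta|/\delta)\le c_1M$;
\item the oracle is independent of the samples in $P$, and on any fixed sequence of at most $J$ queries from $U$, with probability at least $1-\delta$, its $t$-th answer has error at most $t\omega$ for every $t$.
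\end{enumerate}
Then there is an event $\mathcal E$ of probability at least $1-3\delta$ such that, for all $u\in U$ and $r\in[500\omega,1]$, the output of Algorithm~\ref{alg:med} satisfies
\[
\Pr\big[\mathcal E\text{ and }|\hat\mu_u-\ip u\mu|>r\big]\le2e^{-c_1Mr^2}.
\]
\end{lemma}

\begin{proof}
\emph{The filter.} Condition on the history before stage $j$. The samples in $P_j$ are still unread. Fix $u$ and write $F=F_{P_j}(\bA_j^u)$. By Fact~\ref{fact:tilt}(b), the quantity maximized in $\hat F(u)$ has expectation at most $F$ for each $\theta$. By (ii), the expectation at $\theta^*$ is at least $e^{-1/96}F\ge0.9F$. Also $\E F_{P_{j-1}}(\bA_j^u)\ge\frac34F$. Since $p_jM_j=2^{j-1}M$, inequality \eqref{eq:chernoff} gives
\[
0.45F-\frac{M_j}{100}\le\hat F(u)\le1.5F+\frac{M_j}{100},\qquad F_{P_{j-1}}(\bA_j^u)\ge\frac38F-\frac{M_j}{100}
\]
for all $u$, except with probability $4|U||\Theta|e^{-c2^jM}$. By (iii), these probabilities sum to at most $\delta$ if $c_1$ is small.

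If stage $j$ selects $u_j$, these bounds give $F_{P_{j-1}}(\bA_{j-1})\le3M_{j-1}$. Initially $F_{P_J}(0)\le N\le M_J$. If stage $j$ selects nothing, every $u$ has $F\ge0.16M_j$, and so $F_{P_{j-1}}(\bA_j^u)\ge M_j/20$. If the loop is completed, we use (i) for the lower bound. It applies because, with all subsamples drawn in advance, $P_0$ keeps each index independently with probability at least $1/2$.

Let $j$ be the final index, $\bA=\bA_j$ and $h=h_j$. In all cases
\begin{equation}\label{eq:doubling}
F_{P_{\rm fin}}(\bA)\le3M_j,\qquad F_{P_{\rm fin}}(\bA+uu^\top/h^2)\ge M_j/20\quad\text{for all }u\in U.
\end{equation}
The weight $w$ has the form in Fact~\ref{fact:tilt}, where $\bB$ has rows $u_l/h_l$ and $\xi_l=(y_l-\ip{u_l}\mu)/h_l$. By (iv), with probability at least $1-\delta$,
\begin{equation}\label{eq:xi}
\|\xi\|_2^2\le\frac{\omega^2}{h^2}\sum_{t\ge1}t^24^{-t}\le\frac{\omega^2}{h^2}.
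\end{equation}
Let $\mathcal E$ be the event that \eqref{eq:doubling} and \eqref{eq:xi} hold.

\emph{The medians.} Condition on a history in $\mathcal E$. The samples in $P_{\rm fin}$ are unread. Let $\varphi_i=1$ if $\ip u{z_i}\le r$, and $\varphi_i=-1$ otherwise. Under the reweighted law, $\ip u{z_i}$ is Gaussian with variance $s_i^2=u^\top\tS_iu$. By Fact~\ref{fact:tilt}(a) and Cauchy--Schwarz, its mean is at most $s_i\|\xi\|_2$ in absolute value. Since $r\le h$, the reweighted expectation of $\varphi_i$ is at least
\[
\frac12\min\Big(1,\frac r{s_i}\Big)-\|\xi\|_2\ \ge\ \frac r{2h}\Big(1+\frac{s_i^2}{h^2}\Big)^{-1/2}-\frac\omega h.
\]
Multiply by $\E w(x_i)$ and sum. Fact~\ref{fact:tilt}(b),(c) and \eqref{eq:doubling} give
\[
\sum_{i\in P_{\rm fin}}\E[w(x_i)\varphi_i]\ \ge\ \frac r{4h}\cdot\frac{M_j}{20}-\frac{3\omega M_j}h\ \ge\ \frac{rM_j}{160h}.
\]
The terms $w(x_i)\varphi_i$ lie in $[-1,1]$ and have total variance at most $3M_j$. By Bernstein's inequality, their sum is positive except with probability $\exp(-cr^2M_j/h^2)=\exp(-cr^2M/64)$. A positive sum forces $\hat\mu_u\le\ip u\mu+r$. The other side is symmetric.
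\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We prove the upper bound with failure probability $O(\delta)$, and then rescale $\delta$. Let $\eta$ be a small absolute constant, and set
\[
\omega=2\max_{1\le t\le\log_2N}\frac1t\cR_1\Big(\frac m4,\Big\lfloor\frac N2\Big\rfloor,\frac\delta{2t^2}\Big),\qquad k=\lceil\eta m\rceil,\qquad\eps=1000\Big(\frac{W_\delta}{\sqrt k}+b\omega\Big).
\]
We may assume $\omega<\infty$. We take $C$ large in terms of $\eta$, so that $\log(N/\delta)\le k\le2\eta m$.

With probability $1-e^{-cm}$, both $I$ and its complement contain at least $m/4$ signals. Fix such an $I$. The oracle answers its $t$-th query $u$ by running a near-minimax estimator, with failure probability $\delta/2t^2$, on the projections onto $u/\|u\|_2$. With probability $1-\delta$, the $t$-th error is at most $t\omega\|u\|_2$ for all $t$.

\subsection{Counting Tight Clusters}

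Let $\cA=\operatorname{conv}\{uu^\top:u\in K\}$ and $M_*=\min_{\bA\in\cA}F_I(\bA)$. Matrices in $\cA$ have trace at most $1/16$, so the signals give $M_*\ge m/8\ge k$. The estimator does not know $M_*$.

\begin{lemma}[Few Tight Clusters]\label{lem:count}
The expected number of tight subsets of $I$ is at most $N(e^2M_*/k)^k$.
\end{lemma}
\begin{proof}
Let $\bA$ attain $M_*$. If $S$ is tight, then
\[
\frac1k\sum_{i,j\in S}\|x_i-x_j\|_\bA^2=2\sum_{i\in S}\|x_i-\bar x_S\|_\bA^2\le2k.
\]
So some $j\in S$ has $e^k\prod_{i\in S\setminus\{j\}}e^{-\|x_i-x_j\|_\bA^2/2}\ge1$. Given $x_j$, the factors are independent, with expectations at most $F_i(\bA)$ by Fact~\ref{fact:tilt}(b). Summing over $j$ and $S\setminus\{j\}$ bounds the expected number by $Ne^kM_*^{k-1}/(k-1)!\le N(e^2M_*/k)^k$.
\end{proof}

The next lemma lets us keep a constant fraction of $M_*$ in a subsample, for all filters at once.

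\begin{lemma}[Distributing the Mass]\label{lem:split}
There are $q_i\in[0,1]$ with $\sum_{i\in I}q_i\ge M_*$ such that $F_{P'}(\bA)\ge\sum_{i\in P'}q_i-M_*/48$ for all $P'\subseteq I$ and $\bA\in\cA/48$.
\end{lemma}
\begin{proof}
Let $(t_*,\bA_*)$ minimize $F_I(\bA)+M_*t$ over the closed convex cone $\{(t,\bA):t\ge0,\ \bA\in t\cA\}$. The minimum is at least $M_*$, by the first term if $t_*\le1$ and by the second otherwise. Let $\bG_i=-\nabla F_i(\bA_*)\succeq0$. Adding a small multiple of $(1,\bA)$ to the minimizer, and rescaling the minimizer, give respectively
\[
\sum_{i\in I}\tr(\bG_i\bA)\le M_*\quad(\bA\in\cA),\qquad\sum_{i\in I}\tr(\bG_i\bA_*)=M_*t_*.
\]
Put $q_i=F_i(\bA_*)+\tr(\bG_i\bA_*)\ge0$. Then $\sum_iq_i$ equals the minimum. By convexity, $F_i(\bA)\ge q_i-\tr(\bG_i\bA)$. Taking $\bA=0$ shows $q_i\le1$. Summing over $P'$ gives the claim, since every $\tr(\bG_i\bA)$ is nonnegative.
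\end{proof}

\subsection{The Upper Bound}

\paragraph{A good candidate}
With probability $1-e^{-cm}$, the set $Y$ contains a set $S$ of $k$ signals. By Fact~\ref{fact:gauss}(a)--(c), with probability $1-2\delta$ we have $\|\bar x_S-\mu\|\le\eps$ and
\[
\max_{u\in K}\Big(\sum_{i\in S}\ip u{z_i}^2\Big)^{1/2}\le\frac{\sqrt k}4+\frac W\eps+\frac{\sqrt{2\log(1/\delta)}}4\le\sqrt k.
\]
So $S$ is tight. The candidate $\theta^*=\bar x_S$ has $|\ip u{\theta^*-\mu}|\le1$ for all $u\in K$.

\paragraph{The mass parameter}
The estimator uses $M=\frac{10}{c_1}(k+\log|\Theta|)$. By Lemma~\ref{lem:count} and Markov's inequality, with probability $1-\delta$,
\[
M\le\frac{10}{c_1}\,k\log\frac{e^4M_*}k\le\frac{M_*}{48}.
\]
The last step holds for small $\eta$, because $k/M_*\le16\eta$. By \eqref{eq:chernoff}, $\sum_{i\in P}q_i\ge M_*/5$ except with probability $e^{-cm}$. Condition on $Y$ and its samples, with all these events holding.

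A $\frac12$-subsample $P'$ of $P$ now has $\sum_{i\in P'}q_i\ge M_*/24$ with probability $1-\delta$. Since $\cF(K)\subseteq\cA/48$, Lemma~\ref{lem:split} gives condition (i) of Lemma~\ref{lem:med} for any $U\subseteq K$.

\paragraph{Chaining}
Let $n_1=\lfloor\log_2k\rfloor$ and $n_0=\min\{n_1,\lceil\log_2(k\eps^2/b^2)\rceil\}$. With the maps of Fact~\ref{fact:gauss}(e), write each $v\in V$ as
\begin{equation}\label{eq:chain}
v=\sum_{n=n_0}^{n_1}d_n+d_\infty,\qquad d_{n_0}=\pi_{n_0}v,\quad d_n=\pi_nv-\pi_{n-1}v\ \ (n>n_0),\quad d_\infty=v-\pi_{n_1}v.
\end{equation}
Each link $d$ lies in $2T$. With $\ell(d)=4\|d\|_2+2\eps$ we therefore have $d/\ell(d)\in K$. Let $U$ be the set of these normalized links. We estimate $\ip d\mu$ by $\ell(d)\hat\mu_{d/\ell(d)}$.

Conditions (i) and (ii) were checked above. Condition (iii) follows from $|U|\le(k+2)|\Theta|^2$. Condition (iv) holds with
\[
\omega'=\omega\min(1/4,\,b/\eps)\le\min(\eps/b,\,1)/1000 .
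\]
We apply Lemma~\ref{lem:med} with $r_n=\sqrt{2^n/k}$ at level $n$, and with $r=1$ for the links $d_\infty$. This is allowed because $1\ge r_n\ge\min(\eps/b,1/2)\ge500\omega'$.

Level $n$ has at most $4^{2^n}$ links, and each fails with probability at most $2e^{-10\cdot2^n}$. Since $2^{n_0}\ge\frac12\log(1/\delta)$, the total is $O(\delta)$. The links $d_\infty$ contribute at most $2|\Theta|^2e^{-c_1M}\le\delta$. Outside these events, every $v\in V$ satisfies
\[
|y_v-\ip v\mu|\le\sum_{n=n_0}^{n_1}\ell(d_n)\sqrt{2^n/k}+\ell(d_\infty)\lesssim\frac{b2^{n_0/2}+W}{\sqrt k}+\eps\lesssim\eps .
\]
Fact~\ref{fact:tour} gives $\|\hat\mu-\mu\|\lesssim\eps$, the upper bound in \eqref{eq:sandwich}. Taking $\delta=1/N$ and using Theorem~\ref{thm:cv} and $f\ge m^{-1/2}$ gives \eqref{eq:main}.

\subsection{The Lower Bound}

Give $m$ samples covariance $\bI$ and the rest covariance $N\bI$, and reveal the covariances. A sufficient statistic has law $\cN(\mu,\bI/\lambda)$ with $\lambda\le m+1$. Put a Gaussian prior on $\mu$ and let its variance tend to infinity. By Fact~\ref{fact:gauss}(a), every estimator has
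\[
\sup_\mu\Pr[\|\hat\mu-\mu\|>r]\ge\Pr[\|g\|>r\sqrt\lambda].
\]
The $(1-\delta)$-quantile of $\|g\|$ is $\gtrsim W_\delta$. Indeed, its median is $\asymp W$, and $\|g\|\ge|\ip vg|$ for a $v\in T$ with $\|v\|_2=b$. This gives the first term.

For the second, multiply the samples of a one-dimensional instance with mean $\mu_1$ by the unit vector $v/b$. The result is an instance in $\R^D$ with $\mu=\mu_1v/b$, and $|\ip v{\hat\mu}/b-\mu_1|\le\|\hat\mu-\mu\|/b$. Hence $\cR\ge b\,\cR_1$. \qed

\section{Proof of Theorem~\ref{thm:fast}}\label{sec:fast}

Let $L=\lceil\log_2(ND)\rceil$. Call an event \emph{likely} if it fails with probability at most $(ND)^{-5}$. We use $D+L^{O(1)}$ such events and take a union bound.

To estimate $\ip a\mu$ from a batch, we split the batch into $O(L)$ random groups and take the median of the outputs of Theorem~\ref{thm:cv}. All our batches contain $m/L^{O(1)}\gg L^2$ signals. So the error is likely at most $\omega\|a\|_2$, for a fixed $\omega=L^{O(1)}f(m,N)$.

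\subsection{A Spectral Filter}

The routine below runs for at most $n_*=CL^2$ rounds. Each \emph{batch} is a $p$-subsample of the pool of unread samples, with $p=1/(10n_*)$, and is removed from the pool. Let $\gamma=1/(1000L)$ and
\[
\Lambda(M)=C_1M\big(1+\max\{0,\log(M/m)\}\big)^2,
\]
where $C_1$ is a large constant.

\begin{algo}[\textsc{SpectralFilter}$(\theta_0,\rho)$]\label{alg:spec}
Start with $w(x)=\exp(-\|x-\theta_0\|_2^2/2\rho^2)$, and repeat:
\begin{enumerate}[nosep]
\item On a batch, compute $\hat M=\frac1p\sum w(x_i)$, the weighted mean $\hat\nu$, and, implicitly, $\hat\bS=\frac1p\sum w(x_i)(x_i-\hat\nu)(x_i-\hat\nu)^\top$. Find $\hat\lambda\in[\frac12\|\hat\bS\|_2,\|\hat\bS\|_2]$ by the power method.
\item If $\hat\lambda\le\Lambda(\hat M)$, accept each unread $x_i$ with probability $w(x_i)$, and return the average of the accepted samples.
\item Let $\bH=\hat\bS+6\gamma\hat\lambda\bI$. For $CL$ independent standard Gaussian vectors $g_l$, let $a_l=\bH^Lg_l/(\sum_{l'}\|\bH^Lg_{l'}\|_2^2)^{1/2}$.
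\item On a second batch, compute estimates $y_l$ of $\ip{a_l}\mu$. Let $\tau(x)=\sum_l(\ip{a_l}x-y_l)^2$.
\item On a third batch, compute $\hat\phi(\eta)=\frac1p\sum(w\tau e^{-\eta\tau/2})(x_i)$. Take the smallest $\eta\in\{1,\frac12,\dots,2^{-L}\}$ with $\hat\phi(\eta)\le\hat\lambda/1000$, and replace $w$ by $we^{-\eta\tau/2}$.
\end{enumerate}
\end{algo}

A product with $\hat\bS$ takes time $O(ND)$, so the routine takes time $NDL^{O(1)}$. Running it \emph{at scale $s$} means dividing the samples, $\theta_0$ and $\rho$ by $s$, and multiplying the output by $s$.

\begin{lemma}[Spectral Filter]\label{lem:spec}
Fix $\theta_0$. Suppose $s\ge\max(1,\omega)$ and $\max(s,\sqrt D,\|\theta_0-\mu\|_2)\le\rho\le s\sqrt{m/L^6}$, and run Algorithm~\ref{alg:spec} at scale $s$. With probability $1-(ND)^{-4}$ over the history and the set of accepted indices, the conditional law of the output is $\cN(\mu+\beta,\mathbf\Gamma)$, where
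\[
\|\beta\|_2\lesssim L\Big(\omega+\frac{s\|\theta_0-\mu\|_2}\rho\Big),\qquad\|\mathbf\Gamma\|_2\lesssim\frac{s^2}m,\qquad\tr\mathbf\Gamma\le s^2 .
\]
\end{lemma}

\begin{proof}
After rescaling, $s=1$, $\omega\le1$ and $1\le\rho^2\le m/L^6$, and signals have $\Sig_i\preceq\bI$ and $\tr\Sig_i\le\rho^2$. It is likely that the pool always contains $m/2$ signals and that every batch contains $pm/4$.

Let the \emph{cost} $\kappa$ be $1$ plus the sum of the step sizes $\eta$ so far. We show by induction that $\kappa\le2$ at the start of each round, so that $\kappa\le3$ at its end. The weight has the form in Fact~\ref{fact:tilt}, with $\bA\succeq\bI/\rho^2$ and
\begin{equation}\label{eq:xi2}
\|\xi\|_2^2\le\|\theta_0-\mu\|_2^2/\rho^2+(\kappa-1)\omega^2\le\kappa .
\end{equation}
A signal has $\tr(\bA\Sig_i)\le\kappa$, so $\E w(x_i)\ge e^{-\kappa}$. The initial weight ensures $w(x)\|x-\mu\|_2^2\le4\rho^2$ for all $x$.

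For the pool $P$ and weight $w$ at the start of a round, define
\[
M=\sum_{i\in P}\E w(x_i),\quad\nu=\frac1M\sum_{i\in P}\E[w(x_i)x_i],\quad\bS=\sum_{i\in P}\E[w(x_i)(x_i-\nu)(x_i-\nu)^\top].
\]
Primes denote the same quantities for the next round. We have $M\ge M'\ge m/50$. Since $v^\top\bS v=\min_t\sum_P\E[w(x_i)(\ip v{x_i}-t)^2]$, we also have $\bS'\preceq\bS$. In Steps 1--3, implied constants do not depend on $C_1$.

\emph{Step 1: moments.} By \eqref{eq:chernoff}, $\hat M\asymp M$ is likely. Fact~\ref{fact:tilt}(a),(d) give $\|\nu-\mu\|_2^2\le3\rho^2$, so $w(x)\|x-\nu\|_2^2\le14\rho^2$. Write $\hat\bS=\hat\bS_0-\hat d\hat d^\top/\hat M$, where
\[
\hat\bS_0=\tfrac1p\textstyle\sum w(x_i)(x_i-\nu)(x_i-\nu)^\top,\qquad\hat d=\tfrac1p\sum w(x_i)(x_i-\nu).
\]
These sums have expectations $\bS$ and $0$, and total variances at most $14\rho^2\|\bS\|_2/p$ and $14\rho^2M/p$. Let $\zeta=\rho^2L/p\lesssim m/L^3$. By Bernstein's inequality it is likely that $\|\hat\bS_0-\bS\|_2\lesssim\sqrt{\zeta\|\bS\|_2}+\zeta$ and $\|\hat d\|_2^2\lesssim\zeta M+\zeta^2$. Hence
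\[
\|\hat\bS-\bS\|_2\le\gamma(\|\bS\|_2+m).
\]
If the routine stops, then $\|\bS\|_2\lesssim\Lambda(M)$. If it does not, then for large $C_1$
\begin{equation}\label{eq:nostop}
\|\bS\|_2\gtrsim\Lambda(M)\ge C_1M,\qquad\tfrac13\|\bS\|_2\le\hat\lambda\le2\|\bS\|_2,\qquad\bS\preceq\bH\preceq\bS+14\gamma\|\bS\|_2\bI.
\end{equation}
Steps 2 and 3 concern the second case.

\emph{Step 2: progress.} Let $\phi(\eta)=\sum\E(w\tau e^{-\eta\tau/2})(x_i)$, summed over the pool from which the third batch is drawn. Since $\tau(x)\le2\|x-\mu\|_2^2+2$, we have $w\tau\le10\rho^2$. So by \eqref{eq:chernoff}, it is likely that $|\hat\phi-\phi|\le\phi/2+m$ on the grid. As $\phi(1)\le M$, a valid $\eta$ exists. It satisfies $\phi(\eta)\le\hat\lambda/500+2m$.

Let $\bQ=\bH^{2L}/\tr\bH^{2L}$ and fix $x$. The usual chi-square bounds for the numerator and denominator of $\sum_l\ip{a_l}{x-\mu}^2$ show that, except with probability $(ND)^{-10}$ over the $g_l$,
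\[
\|x-\mu\|_\bQ^2\le4\sum_l\ip{a_l}{x-\mu}^2 .
\]
The right side is at most $8\tau(x)+8$. By Markov's inequality and $4N\rho^2\le4N^2$, it is likely that the exceptional $x$ contribute at most $1$ to $\sum_P\E[w(x_i)\|z_i\|_\bQ^2]$. Therefore
\[
\tr(\bQ\bS')\le8\phi(\eta)+8M+1\le\|\bS\|_2/4 .
\]
Put $q=2L+1$, and let $\|\cdot\|_{(q)}$ be the Schatten norm. If $v$ is a unit eigenvector of $\bS'$ with eigenvalue $\lambda$, then $v^\top\bH^{2L}v\ge(v^\top\bH v)^{2L}\ge\lambda^{2L}$. Thus $\tr\bS'^q\le\tr(\bH^{2L}\bS')$. H\"older's inequality, $D^{1/q}\le\sqrt2$ and \eqref{eq:nostop} give
\[
\tr\bH^{2L}\le\sqrt2\,\|\bH\|_{(q)}^{2L}\le\sqrt2\,(1+20\gamma)^{2L}\|\bS\|_{(q)}^{2L}\le2\|\bS\|_{(q)}^{2L}.
\]
Combining these bounds, $\tr\bS'^q\le\frac12\tr\bS^q$. This potential starts below $(4N^2)^q$, and it exceeds $1$ in every round that does not stop. So the routine stops within $n_*$ rounds.

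\emph{Step 3: cost.} If $\eta>2^{-L}$, then $\eta/2$ was rejected, so $\phi(\eta/2)\gtrsim\Lambda(M)$. The function $\phi$ is nonincreasing, and so
\[
M-M'\ge\frac12\int_0^\eta\phi(t)\,dt\gtrsim\eta\Lambda(M).
\]
Hence $\eta\le2^{-L}+O(1)\int_{M'}^Mdt/\Lambda(t)$ in every round. The intervals $[M',M]$ do not overlap, and $\int_{m/50}^\infty dt/\Lambda(t)\le5/C_1$. So $\kappa\le1+n_*2^{-L}+O(1/C_1)\le2$, which closes the induction.

\emph{Step 4: output.} In any round, let $Z$ be the set of indices of $P$ that miss the first batch and would be accepted. It contains each $i$ independently with probability $(1-p)\E w(x_i)$. We have $\sum_P\E[w(x_i)]\tS_i\preceq\bS$ and $\tS_i\preceq\rho^2\bI$. So it is likely that
\[
|Z|\gtrsim M,\qquad\Big\|\sum_{i\in Z}\tS_i\Big\|_2\lesssim\|\bS\|_2+\rho^2L,\qquad\max_{i\in Z}\tr\tS_i\lesssim\rho^2L.
\]
The last bound is a union bound using Fact~\ref{fact:tilt}(b),(d).

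In the final round, $\bar\Sig=\frac1{|Z|}\sum_Z\tS_i$ thus has $\|\bar\Sig\|_2\lesssim\Lambda(M)/M\lesssim L^2$. By Fact~\ref{fact:tilt}(a), the output is conditionally Gaussian with $\beta=\bar\Sig\bB^\top\xi$ and $\mathbf\Gamma=\bar\Sig/|Z|$. Since $\bB\bar\Sig\bB^\top\preceq\bI$, we have $\|\beta\|_2\le\|\bar\Sig\|_2^{1/2}\|\xi\|_2$, and \eqref{eq:xi2} gives the first claim. Finally, $\|\mathbf\Gamma\|_2\lesssim\Lambda(M)/M^2\lesssim1/m$ and $\tr\mathbf\Gamma\lesssim\rho^2L/m\le L^{-5}$.
\end{proof}

\subsection{Putting Everything Together}

\emph{Part (a).} Here $L\asymp\log N$. Estimate each coordinate on a random half of the samples. This gives $\theta_0$ with $\|\theta_0-\mu\|_2\le\omega\sqrt D$. Apply Lemma~\ref{lem:spec} to the other half, with $m/4$ in place of $m$, $s=\max(1,\omega)$ and $\rho=s\sqrt D$. For any norm, Fact~\ref{fact:gauss}(a),(b) show that with probability $1-1/N$
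\[
\|\hat\mu-\mu\|\lesssim bL\omega+s\,\frac{W+b\sqrt L}{\sqrt m}.
\]
If $s=1$, this gives \eqref{eq:main}. If $s=\omega$, the last term is $O(b\omega)$ because $W\le b\sqrt D$.

\emph{Part (b).} By part (a) we may assume $m<D\log^CN$. Split the samples at random into $L+1$ groups. Each has $m'=m/4L$ signals, except with probability $(ND)^{-5}$. The first group gives a coordinatewise estimate with error at most $r=\omega\sqrt D$. Given an estimate with error at most $r$, apply Lemma~\ref{lem:spec} to the next group with
\[
s=1+\omega+(r+\sqrt D)\sqrt{L^6/m'},\qquad\rho=\max(s,r+\sqrt D).
\]
The new error is $O(Ls)\le r/2+L^{O(1)}(1+\omega+\sqrt{D/m})$, and we take this bound as the next $r$. After $L$ steps the error is $L^{O(1)}(1+\omega+\sqrt{D/m})$. The term $1$ is absorbed because $m<D\log^CN$. \qed

\section{Proof of Theorem~\ref{thm:adapt}}\label{sec:adapt}

The chain \eqref{eq:chain} used the geometry of the signals, which is now unknown. We search for any chain that passes an empirical version of condition (i) of Lemma~\ref{lem:med}.

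\paragraph{Setup}
Partition $[N]$ uniformly at random into $Y,I,O,O'$. Let $S'$ attain the second minimum in the theorem. With probability $1-N^{-2}$, each part contains an eighth of $S'$ and an eighth of $[N]$. For each $v\in T$, at most $|S'|/16$ indices of $S'$ have $v^\top\Sig_iv>16\sigma_{S'}^2$. So Theorem~\ref{thm:cv}, run on $O$ or $O'$ with any two indices deleted, estimates $\ip v\mu$ for a fixed $v\in T$ to within
\[
\omega=\log^{O(1)}(N)\,\sigma_{S'}f(|S'|,N)
\]
with probability $1-N^{-10}$.

Let $S$ minimize $\Delta=\E\|\bar x_S-\mu\|$ over nonempty sets, and in this section let $m=|S|$. Suppose $\sum_ia_i=1$, and let $H=\sum_{j\le N}1/j$. For some $j$, the $j$-th largest $|a_i|$ is at least $1/(jH)$. The average of the corresponding $j$ samples has covariance at most $H^2\sum_ia_i^2\Sig_i$. By Fact~\ref{fact:gauss}(a), $\Delta\le H\E\|\sum_ia_ix_i-\mu\|$. It therefore suffices to achieve error $O(\eps_0\log N)$, where
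\[
\eps_0=\Delta\log^4N+1000\,\omega.
\]
The same comparison and Fact~\ref{fact:gauss}(b) show that any fixed nonempty $S_1\subseteq S$ satisfies
\begin{equation}\label{eq:subset}
\|\bar x_{S_1}-\mu\|\lesssim\frac m{|S_1|}\Delta\sqrt{\log N}\qquad\text{with probability }1-N^{-10}.
\end{equation}

\paragraph{A procedure for given $m$ and $\eps$}
Suppose $m\ge\log^3N$ and $\eps\ge\eps_0$. We allow $\eps$ to depend on the samples in $Y$. We may assume that each part contains an eighth of $S$.

Let $k=\lfloor\eta m/\log^2N\rfloor$ for a small constant $\eta$. Let $\Theta$ be the list of means of all $k$-subsets of $Y$, with test set $V$, so that $|V|\le N^{2k}$. By \eqref{eq:subset}, the mean $\theta^*$ of a fixed $k$-subset of $S\cap Y$ has $\|\theta^*-\mu\|\le\eps_0/2$. Condition on the partition and on the samples in $Y$.

Let $s_*$ be the largest integer with $4^{s_*}\le m/\log^2N$. A \emph{scheme} writes each $v\in V$ as
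\[
v=\sum_{s=0}^{s_*}2^s\eps\,u_s(v),\qquad u_s(v)\in\frac{V-V}{2^s\eps},
\]
in such a way that the sets $U_s=u_s(V)$ satisfy $\log|U_s|\le4^{-s}m/\log N$. Draw a $\frac12$-subsample $Y'$ of $I$ and let $P=I\setminus Y'$. A scheme \emph{passes} if
\[
\max_{\theta\in\Theta}\sum_{i\in Y'}e^{-\|x_i-\theta\|_\bA^2/2}\ge\frac m{50}\qquad\text{for all }s\text{ and all }\bA\in\cF(U_s).
\]
The procedure picks any passing scheme, and returns $0$ if there is none. It calls \textsc{FilteredMedians}$(P,U_s,\Theta,m/1000)$ for each $s$. The oracle answers a query $(v-v')/(2^s\eps)$ by estimating $\ip v\mu$ and $\ip{v'}\mu$ on $O$. The procedure then runs the tournament with $y_v=\sum_s2^s\eps\,\hat\mu_{u_s(v)}$.

Over all schemes, at most $\exp(O(k\log^2N))=\exp(O(\eta m))$ pairs $(\bA,\theta)$ occur. For small $\eta$ we may thus apply \eqref{eq:chernoff} with $t=m/2000$ to all of them, with total failure probability $e^{-cm}$.

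\emph{Some scheme passes.} Let $\bar\Sig=\frac1m\sum_{i\in S}\Sig_i$. The set $\bar\Sig^{1/2}T$ has Gaussian width $\sqrt m\Delta$, and so radius $O(\sqrt m\Delta)$. For $1\le s\le s_*$, let $\pi_s$ send $v$ to the nearest point of a maximal $2^{s-2}\eps$-separated subset of $(V,\|\cdot\|_{\bar\Sig})$. Let $\pi_0v=v$ and $\pi_{s_*+1}v=0$, and put $u_s(v)=(\pi_sv-\pi_{s+1}v)/(2^s\eps)$.

Fact~\ref{fact:gauss}(d) gives $\log|\pi_sV|\lesssim4^{-s}m/\log^8N$ for $s\ge1$, and $|U_0|\le N^{2k}$. So this is a scheme. Every $u_s(v)$ has $\|u_s(v)\|_{\bar\Sig}\le1$, where for $s=s_*$ we use $2^{s_*}\eps\gg\sqrt m\Delta$. Hence $\tr(\bA\bar\Sig)\le1/48$ for $\bA\in\cF(U_s)$. Jensen's inequality over $S\cap I$ gives $F_I(\bA)\ge\frac m8e^{-1/12}\ge m/9$. The sum at $\theta^*$ is then at least $\frac14e^{-1/96}F_I(\bA)-t\ge m/50$.

\emph{Every passing scheme works.} The tested sums are at most $\frac34F_I(\bA)+t$, by Fact~\ref{fact:tilt}(b). So the matrices of a passing scheme have $F_I(\bA)\ge0.026m$ and $F_P(\bA)\ge\frac14F_I(\bA)-t\ge0.006m$. With probability $1-e^{-cm}$, a $\frac12$-subsample $P'$ of $P$ has $F_{P'}(\bA)\ge\frac14F_P(\bA)-t\ge m/1000$ for all of them.

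This is condition (i) of Lemma~\ref{lem:med}, with $\delta=N^{-3}$. Condition (ii) holds for $\theta^*$, and (iii) holds since $\log(|U_s||\Theta|/\delta)\lesssim m/\log N$. Condition (iv) holds with accuracy $2\omega/(2^s\eps)\le2^{-s}/500$. Take $r=2^{-s}$. A union bound over $U_s$ costs
\[
2|U_s|\exp(-c_14^{-s}m/1000)\le\exp(-c\log^2N).
\]
So each $y_v$ has error at most $(s_*+1)\eps$. By Fact~\ref{fact:tour}, the procedure has error $O(\eps\log N)$ with probability $1-O(N^{-2})$.

\paragraph{Removing the parameters}
Run the procedure for every integer $m\in[\log^3N,N]$ and every positive $\eps=2^{-l}\|x_i-x_j\|$ with $i,j\in Y$ and $0\le l\le2\log_2N$. List all the outputs and all $N$ samples. The list has at most $N^4$ points. We claim that one of them is within $O(\eps_0\log N)$ of $\mu$.

If $|S|<\log^3N$, a single sample of $S$ suffices, by \eqref{eq:subset}. Otherwise let $d$ be the diameter of the samples in $S\cap Y$. By \eqref{eq:subset}, $d\le N^2\eps_0$. If $d\le\eps_0$, each of these samples is within $\eps_0$ of $\theta^*$. If $d>\eps_0$, some run has $m=|S|$ and $\eps\in[\eps_0,2\eps_0]$. This proves the claim.

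Finally, run the tournament on this list. The test direction of a pair depends on at most two samples of $O'$, namely those that belong to the pair. We estimate $\mu$ along it from the other samples of $O'$. All these estimates, at most $N^8$ in number, have error at most $\omega$ with probability $1-N^{-2}$. Fact~\ref{fact:tour} completes the proof. \qed

\appendix
\section{Proof of Proposition~\ref{prop:obl}}

We use a random vector that is a Gaussian mixture in two different ways. Let $n=6m$. For $i\le n$, draw independently a standard Gaussian matrix $\bG_i\in\R^{D\times3}$, a standard Gaussian vector $g_i\in\R^3$ and a fair bit $\chi_i$. Put
\[
z_i=\bG_ig_i/3,\qquad s_i=\|g_i\|_2/3,\qquad\Sig_i=\begin{cases}\bG_i\bG_i^\top/9&\text{if }\chi_i=1,\\ s_i^2\bI&\text{if }\chi_i=0.\end{cases}
\]
Let $\mathbf\Pi$ project onto the span of the columns of those $\bG_i$ with $\chi_i=1$. Its rank is at most $18m$. Draw $\mu\sim\cN(0,\sigma^2\bI)$ and give the other $N-n$ samples covariance $\sigma^2\bI$. We let $\sigma\to\infty$.

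Given $\mu$, the bits, the $\bG_i$ with $\chi_i=1$ and the $g_i$ with $\chi_i=0$, the samples are independent with laws $\cN(\mu,\Sig_i)$, and $\mathbf\Pi$ is fixed. So it suffices to show that, with probability at least $1/5$ overall, there are $m$ signals and the error is as claimed.

Let $\lambda=\sum_{i\le n}s_i^{-2}$, $\bar x=\lambda^{-1}\sum_{i\le n}s_i^{-2}x_i$ and $y=\bar x-\mu$. Given all the $g_i$, the $z_i$ are independent with laws $\cN(0,s_i^2\bI)$. Given the data as well, $y$ is Gaussian. Its covariance tends to $\bI/\lambda$, and its mean tends to $0$ in probability. Hence, with probability at least $1/2-o(1)$,
\[
\ip y{\hat\mu-\mu}=\ip y{\hat\mu-\bar x}+\|y\|_2^2\ge\|y\|_2^2 .
\]
The vector $y_1=\lambda^{-1}\sum_{i\le n}\chi_is_i^{-2}z_i$ lies in the range of $\mathbf\Pi$. The data do not depend on the bits, and flipping all bits replaces $y_1$ by $y-y_1$. So, given everything else, $\ip{y_1}{\hat\mu-\mu}\ge\frac12\ip y{\hat\mu-\mu}$ with probability at least $1/2$.

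Each of the following four events has probability at least $0.99$:
\begin{itemize}[nosep]
\item $\|y\|_2^2\ge D/(2\lambda)$, since $y\sim\cN(0,\bI/\lambda)$ given the $g_i$;
\item $\|y_1\|_2^2\le2D/\lambda$, since $y_1$ is centered Gaussian with covariance at most $\bI/\lambda$ given the $g_i$ and the bits;
\item $\lambda\le900n$, since $\E\|g_i\|_2^{-2}=1$;
\item there are at least $m$ signals, since each $i\le n$ is independently a signal with probability at least $1/3$.
\end{itemize}
For large $\sigma$, all the events above hold together with probability at least $1/5$. In that case
\[
\|\mathbf\Pi(\hat\mu-\mu)\|_2\ge\frac{\ip{y_1}{\hat\mu-\mu}}{\|y_1\|_2}\gtrsim\sqrt{D/\lambda}\gtrsim\sqrt{D/m}.
\]
This proves the proposition. \qed

\end{document}
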